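\documentclass{article}

\title{A reduction from list coloring to $O(\Delta)$-coloring\\ in the LOCAL model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\maketitle

\begin{abstract}\noindent
We show that distributed coloring with $O(\Delta)$ colors is nearly as hard as coloring with $\Delta+1$ colors, and even as list coloring. If a deterministic LOCAL algorithm finds an $O(\Delta)$-coloring in $t=f(\Delta)+O(\log^* n)$ rounds, then $(\deg+1)$-list coloring from a palette of polynomial size can be solved in $O(t\log^2\Delta)$ rounds. With $\Delta^{1+\varepsilon}$ colors in place of $O(\Delta)$, the overhead is $\Delta^{3\varepsilon+o(1)}$. Nothing is assumed about how the given algorithm works.
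\end{abstract}

\section*{Introduction}

Linial~\cite{Linial} showed that a network of maximum degree $\Delta$ can color itself with $O(\Delta^2)$ colors in $O(\log^* n)$ rounds. Much later work has asked how the number of rounds must grow with $\Delta$ as the palette shrinks. Barenboim~\cite{Barenboim} reached $O(\Delta)$ colors in about $\sqrt\Delta$ additional rounds, and $\Delta+1$ colors in about $\Delta^{3/4}$. Fraigniaud, Heinrich and Kosowski~\cite{FHK} brought the second bound down to about $\sqrt\Delta$ as well, even for list coloring, and Maus and Tonoyan~\cite{MT} improved it to $O(\sqrt{\Delta\log\Delta})$. With $O(\Delta^{1+\varepsilon})$ colors, $O(\Delta^{1/2-\varepsilon/2})$ additional rounds suffice~\cite{Maus}.

These results leave it open whether the three problems have essentially the same complexity, or only similar algorithms. It is known that $(\deg+1)$-list coloring reduces to list coloring with long lists~\cite{Barenboim,FHK,KuhnList}. An algorithm for ordinary coloring, however, accepts no lists. It may hand any color to any vertex, so it seems useless once some vertices have been colored, and a fast $O(\Delta)$-coloring algorithm might give no help with $\Delta+1$ colors. We prove that it always does. An ordinary coloring algorithm can be made to respect lists by running it on a larger, imaginary network. It follows that $O(\Delta)$-coloring, $(\Delta+1)$-coloring and $(\deg+1)$-list coloring have the same complexity up to a factor $O(\log^2\Delta)$, among algorithms that depend on $n$ only through $\log^* n$. We know of no earlier reduction from list coloring to ordinary coloring.

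We do not determine this common complexity, and in particular we do not prove that it is polynomial in $\Delta$. The reduction also does not apply to algorithms whose running time is polylogarithmic in $n$, such as that of Barenboim and Elkin~\cite{BE}, because the imaginary network can be exponentially large in the running time.

The argument is divided as follows.
\begin{itemize}
\item Section~\ref{S:Game} studies a game in which two players build the two sides of a bridge. One player can always keep a prescribed color away from the opponent's end of the bridge (Proposition~\ref{P:Safe}). The proof is the strategy-stealing argument of Marks~\cite{Marks}, which Brandt, Chang, Greb\'{\i}k, Grunau, Rozho\v{n} and Vidny\'anszky~\cite{BCGGRV} carried over to the LOCAL model. They use it for lower bounds, whereas we use it to build an algorithm.
\item Section~\ref{S:Forbid} contains the main construction. By playing many of these games at once, we let each vertex forbid one color for each unit of unused degree, at the cost of a constant factor in time (Theorem~\ref{T:Forbid}).
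\item Section~\ref{S:Lists} passes from lists that omit few colors to arbitrary lists (Theorem~\ref{T:Main}). This part uses standard tools, namely hashing and defective colorings.
\item Section~\ref{S:Applications} draws consequences for the dependence of the running time on the number of colors, and for lower bounds.
\end{itemize}

\noindent
We close the introduction with our conventions.

Write $[k]=\{1,\dots,k\}$. Logarithms written $\log$ are in base $2$. All algorithms are deterministic and work in the LOCAL model, so messages and local computation are unrestricted. The vertices have distinct identifiers in $[n]$ and know the parameters of the problem, including $n\geq2$ and an upper bound $\Delta\leq n$ on the degree. Thus $n$ is an upper bound on the number of vertices. An algorithm that expects the exact number can be accommodated by padding the graph with isolated vertices.

Throughout, $\G$ is a fixed class of finite graphs that contains the one-vertex graph and is closed under isomorphism, under subgraphs, and under joining two disjoint members by a single edge. Algorithms are only required to work on $\G$. The main example is the class of all graphs. Others are the forests, the planar graphs, and the graphs of girth at least a given number.

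The letter $t$ always stands for a time bound of the form
\[
  t(\Delta,n)=f(\Delta)+g(\Delta)\log^* n,
\]
where $f\geq0$ and $g\geq1$ are nondecreasing. When a result assumes an algorithm, the assumption appears in parentheses. For instance, ``$\kappa$ colors in time $t$'' means that, for every $n$, some algorithm properly colors all graphs in $\G$ of maximum degree at most $\Delta$ with colors from $[\kappa]$ in $t(\Delta,n)$ rounds.

In \emph{$(\deg+1)$-list coloring with palette $Q$}, each vertex $v$ receives a list $L_v\subseteq[Q]$ with $|L_v|>\deg(v)$, and the task is to find a proper coloring that gives every vertex a color from its list. Any such instance can be solved in $n$ rounds by collecting each connected component.

\section{Rules and the Bridge Game}\label{S:Game}

We first replace algorithms by functions of neighborhoods. A \emph{ball} always means the induced subgraph on the vertices within a given distance of its center. Fix positive integers $\Delta$, $\kappa$, $T$ and $M$. A \emph{labeling} of a graph is any map from its vertices to $[M]$, and it need not be injective.

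\begin{definition}\label{D:Rule}
A \emph{rule of radius $T$} is an isomorphism-invariant function $c$ from labeled rooted graphs to $[\kappa]$ with the following property. If $H\in\G$ has maximum degree at most $\Delta$ and is labeled injectively, then applying $c$ to the ball of radius $T$ around each vertex gives a proper coloring of $H$.
\end{definition}

\noindent
An algorithm that uses at most $T-1$ rounds on identifiers from $[M]$ gives such a rule. Number the ports at each vertex in the order of the neighbors' labels. The output of a vertex is then determined by its labeled ball of radius $T$. On all other arguments, let $c$ take the value $1$.

Fix a rule $c$ of radius $T$ for the rest of this section. The players of our game build graphs one layer at a time.

\begin{definition}\label{D:Side}
A \emph{shape of depth $s$} is a rooted graph in $\G$ such that
\begin{itemize}
\item every vertex is within distance $s$ of the root;
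\item the root has degree at most $\Delta-1$, and all degrees are at most $\Delta$;
\item each \emph{layer}, meaning the set of vertices at a given distance from the root, is equipped with a linear order.
\end{itemize}
Layers other than layer $0$ may be empty, and isomorphic shapes are identified. A \emph{side of depth $s$} is a labeled shape of depth $s$. There is also a single side of depth $-1$, which is empty.
\end{definition}

\noindent
A side of depth $s-1$ is extended to depth $s$ in two steps. First one chooses a shape of depth $s$ whose earlier layers are the given ones. Then one labels the new layer. If this layer has $k$ vertices, its labelings are the elements of $[M]^k$, and proportions of labelings refer to this set.

Put $W=\Delta^T$. A shape of depth $s\leq T$ has at most $\sum_{i\leq T}(\Delta-1)^i\leq W$ vertices. Listing its vertices layer by layer shows that there are at most $2^{W^2}$ shapes of depth $s$.

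Given sides $X$ and $Y$ of depth $T$, join their roots by an edge. The resulting graph lies in $\G$ and has maximum degree at most $\Delta$. We write $c(X,Y)$ for the color that the rule gives to the root of $X$ in this graph.

In the game for a color $a\in[\kappa]$, the players alternately produce sides
\[
  X_0,\ Y_0,\ X_1,\ Y_1,\ \dots,\ X_T,\ Y_T,
\]
where the subscript is the depth and each side extends the same player's previous one. The second player wants $c(X_T,Y_T)\neq a$. We will need many good moves at each turn, so that copies of the game can be played together without repeating a label. We therefore count moves, with thresholds that depend on the round. Similar thresholds occur in Naor's lower bound for randomized coloring~\cite{Naor}.

\begin{definition}\label{D:Safe}
Fix $\tfrac14\geq\beta_0\geq\dots\geq\beta_T>0$. The positions that are \emph{safe for $a$} are defined by backward induction, where $0\leq s\leq T$.
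\begin{enumerate}[\upshape(i)]
\item\label{Safe:end} $(X_T,Y_T)$ is safe if $c(X_T,Y_T)\neq a$.
\item\label{Safe:Y} $(X_s,Y_{s-1})$ is safe if, for some shape extending $Y_{s-1}$, a proportion greater than $\beta_s$ of the labelings of the new layer make $(X_s,Y_s)$ safe.
\item\label{Safe:X} $(X_{s-1},Y_{s-1})$ is safe if, for every shape extending $X_{s-1}$, a proportion less than $4\beta_s$ of the labelings of the new layer make $(X_s,Y_{s-1})$ unsafe.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P:Safe}
If $M\geq W^2/\beta_T^2$, then the empty position is safe for every color.
\end{proposition}

\begin{proof}
Suppose that the empty position is unsafe for $a$. We build sides $X_s$ and $X'_s$, for $-1\leq s\leq T$, such that both $(X_s,X'_s)$ and $(X'_s,X_s)$ are unsafe, and no label occurs twice in $X_s$ and $X'_s$ together. The empty sides will do for $s=-1$.

Assume that $X_{s-1}$ and $X'_{s-1}$ have been built. By~\eqref{Safe:X}, there are a shape extending $X_{s-1}$ and a set $D$ of labelings of its new layer, of proportion at least $4\beta_s$, each of which makes $(X_s,X'_{s-1})$ unsafe. In the same way, choose a shape extending $X'_{s-1}$ and a set $D'$ of labelings, of proportion at least $4\beta_s$, each of which makes $(X'_s,X_{s-1})$ unsafe. Label the two new layers by independent uniformly random elements of $D$ and $D'$.

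Fix the element of $D$. Since $(X_s,X'_{s-1})$ is unsafe, \eqref{Safe:Y} shows that a proportion at most $\beta_s$ of all labelings of the new layer of $X'_s$ make $(X_s,X'_s)$ safe. These form at most a quarter of $D'$. Hence $(X_s,X'_s)$ is safe with probability at most $\tfrac14$, and the same holds for $(X'_s,X_s)$.

The two sides have at most $2W$ vertices in all. Among all pairs of labelings of the new layers, the proportion that repeat a label is therefore less than $2W^2/M$. Within $D\times D'$ it is at most
\[
  \frac{2W^2}{M}\cdot\frac{1}{16\beta_s^2}\leq\frac18.
\]
Since $\tfrac14+\tfrac14+\tfrac18<1$, some choice of labels continues the construction.

At the end, joining the roots of $X_T$ and $X'_T$ gives an injectively labeled graph. By~\eqref{Safe:end}, the rule gives both roots the color $a$. This contradicts Definition~\ref{D:Rule}.
\end{proof}

\section{Forbidding Colors}\label{S:Forbid}

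A \emph{forbidding instance} consists of a graph $G\in\G$, with identifiers in $[n]$, and sets $F_v\subseteq[\kappa]$ such that
\[
  \deg(v)+|F_v|\leq\Delta
\]
for every vertex $v$. A \emph{solution} is a proper coloring of $G$ from $[\kappa]$ in which no vertex $v$ receives a color from $F_v$.

\begin{theorem}[$\kappa$ colors in time $t$]\label{T:Forbid}
If $\Delta<\kappa\leq n^2$, then forbidding instances can be solved in $O(t(\Delta,n))$ rounds. The implied constant is absolute.
\end{theorem}

\noindent
The case $\kappa=\Delta+1$ already shows that every algorithm for $(\Delta+1)$-coloring can be turned into one that completes partial colorings.

\begin{corollary}[$\Delta+1$ colors in time $t$]\label{C:Precoloring}
The problem of $(\deg+1)$-list coloring with palette $\Delta+1$ can be solved in $O(t(\Delta,n))$ rounds. In particular, any proper partial $(\Delta+1)$-coloring can be extended to the whole graph in this time.
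\end{corollary}

\begin{proof}
Take $F_v=[\Delta+1]\setminus L_v$. To extend a partial coloring, work on the uncolored vertices, and let $L_v$ consist of the colors not used by a neighbor of $v$.
\end{proof}

We derive Theorem~\ref{T:Forbid} from a statement about rules. Given $n$, $\Delta$, $\kappa$ and $T$, put
\begin{equation}\label{eq:parameters}
  N=n\Delta\kappa W(T+1),\qquad B=16N^2,\qquad
  \beta_s=2^{-B^{s+1}},\qquad M=2^{B^{T+2}}.
\end{equation}
Then $\log(W^2/\beta_T^2)=2\log W+2B^{T+1}\leq B^{T+2}$, so Proposition~\ref{P:Safe} applies.

\begin{proposition}\label{P:Simulation}
Suppose there is a rule of radius $T$ for labels in $[M]$, with $M$ as in~\eqref{eq:parameters}. Then forbidding instances can be solved in $T+1$ rounds.
\end{proposition}

\begin{proof}
We enlarge the input graph $G$ to a labeled graph $H$ by attaching a side, called the \emph{branch} $(v,a)$, for every vertex $v$ and every $a\in F_v$. The root of this branch is joined to $v$. There are at most $n\Delta$ branches, $H$ lies in $\G$, and its maximum degree is at most $\Delta$. The branch $(v,a)$ will act as the second player in the game for $a$, and all the rest of $H$ will act as the first player.

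The construction uses a \emph{seed}, which is the same for all instances. The seed specifies a label $\omega(i)\in[M]$ for each $i\in[n]$. It also specifies a linear order $\prec_{i,a,s}$ on $\bigcup_{k\leq W}[M]^k$ for each $i\in[n]$, $a\in[\kappa]$ and $0\leq s\leq T$. For now, choose all of these uniformly and independently.

Give each vertex $v$ of $G$ the label $\omega(\id(v))$. Then build the branches in stages $s=0,\dots,T$, adding layer $s$ to all of them simultaneously at stage $s$.

At the start of stage $s$, let $Y^{v,a}_{s-1}$ be the part of the branch $(v,a)$ built so far. Let $X^{v,a}_s$ be the ball of radius $s$ around $v$ in the current graph with that branch deleted. To order its layers, name each vertex $u$ of $G$ by $(\id(u),0,0,0)$, name the $p$th vertex in layer $j$ of the branch $(u,b)$ by $(\id(u),b,j,p)$, and compare names lexicographically. Then $X^{v,a}_s$ is a side of depth $s$. Vertices added at stage $s$ or later are at distance more than $s$ from $G$, so $X^{v,a}_s$ never changes afterwards, and $X^{v,a}_{s+1}$ will extend it.

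The next layer of the branch $(v,a)$ is chosen as follows.
\begin{itemize}
\item If $(X^{v,a}_s,Y^{v,a}_{s-1})$ is safe for $a$, take the first shape that witnesses Definition~\ref{D:Safe}\eqref{Safe:Y}, in some fixed enumeration of shapes. Among the labelings of the new layer that make the position safe, take the least one under $\prec_{\id(v),a,s}$.
\item Otherwise, take the first shape extending $Y^{v,a}_{s-1}$, and the least of all labelings of the new layer under $\prec_{\id(v),a,s}$.
\end{itemize}
Say that the construction \emph{succeeds} if $H$ is labeled injectively and every final position $(X^{v,a}_T,Y^{v,a}_T)$ is safe for its color $a$. In this case, the rule colors $H$ properly and gives $v$ the color $c(X^{v,a}_T,Y^{v,a}_T)\neq a$ for each $a\in F_v$. Its restriction to $G$ is therefore a solution.

Two things remain to be checked. The first is that the construction is local.

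\begin{lemma}\label{L:Local}
For a fixed seed, the ball of radius $T$ around $v$ in $H$ is determined by the ball of radius $T$ around $v$ in $G$, together with the identifiers and forbidden sets of its vertices.
\end{lemma}

\begin{proof}
We show by induction on $s$ that $Y^{v,a}_s$ is determined by the ball of radius $s$ around $v$ in $G$. It is determined by $\id(v)$, $Y^{v,a}_{s-1}$ and $X^{v,a}_s$. The last of these consists of the ball of radius $s$ in $G$, together with the layers up to $s-1-r$ of the other branches attached at distance $r<s$ from $v$. By induction, those layers are determined by balls of radius $s-1-r$ around their points of attachment, and these balls lie within distance $s$ of $v$. This completes the induction. The same decomposition applies to the ball of radius $T$ around $v$ in $H$.
\end{proof}

The second is that a single seed works for every input.

\begin{lemma}\label{L:Seed}
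There is a seed for which the construction succeeds on all forbidding instances.
\end{lemma}

\begin{proof}
Fix an instance. At stage $s$, the labeling of a new layer with $k$ vertices is drawn uniformly from a set of at least $\beta_sM^k$ labelings. Given the earlier stages, the draws for different branches are independent.

Consider the graph built in the first $s$ stages, where $0\leq s\leq T+1$. There are at most $2^{n\Delta W^2}\leq2^{N^2}$ possibilities for the shapes of its branches. Fix one of them, and let $V$ be the resulting number of vertices. At most $n\Delta s\leq N$ layers have been drawn, each with a threshold of at least $2^{-B^s}$. So the probability of obtaining these shapes with any one prescribed labeling is at most $2^{NB^s}M^{-V}$. Summing over shapes and labelings gives the following estimate.
\begin{quote}
If an event depends only on the first $s$ stages, and for each choice of shapes it holds for a proportion at most $\rho$ of all labelings, then its probability is at most $2^{N^2+NB^s}\rho$.
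\end{quote}

For $0\leq s\leq T$, let $E_s$ be the event that, for some branch $(v,a)$, the position $(X^{v,a}_{s-1},Y^{v,a}_{s-1})$ is safe for $a$ but $(X^{v,a}_s,Y^{v,a}_{s-1})$ is not. This event depends only on the first $s$ stages. Fix the shapes, a branch $(v,a)$, and all labels outside layer $s$ of $X^{v,a}_s$. These data determine the first of the two positions. If it is safe, then by Definition~\ref{D:Safe}\eqref{Safe:X} the second is unsafe for a proportion less than $4\beta_s$ of the labelings of that layer. We may thus take $\rho=4n\Delta\beta_s\leq2^{4N}\beta_s$, and obtain
\[
  \log\Pr(E_s)\leq N^2+NB^s+4N-B^{s+1}\leq(6N^2-B)B^s\leq-10N^2.
\]

Let $E_{T+1}$ be the event that two vertices of $H$ have the same label. Since $H$ has at most $n+n\Delta W\leq2N$ vertices, we may take $\rho=4N^2/M\leq2^{4N}/M$. The same calculation with $s=T+1$ gives $\log\Pr(E_{T+1})\leq-10N^2$.

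Suppose that none of $E_0,\dots,E_{T+1}$ occurs. The empty position is safe by Proposition~\ref{P:Safe}. Safety survives the first player's move at stage $s$ because $E_s$ fails, and it survives the second player's move by construction. Hence the construction succeeds.

Finally, there are at most $2^{n+n^2+n\kappa}\leq2^{3N^2}$ instances, and $T+2\leq2^{N^2}$. The probability that the construction fails on some instance is therefore at most $2^{-6N^2}<1$.
\end{proof}

\noindent
Build the seed of Lemma~\ref{L:Seed} into the algorithm, as in the derandomization of Chang, Kopelowitz and Pettie~\cite{CKP}. In $T+1$ rounds, each vertex learns its ball of radius $T$ in $G$. By Lemma~\ref{L:Local}, it can then compute its ball in $H$ and apply the rule.
\end{proof}

The label range $M$ is enormous and grows with $T$. This is harmless, because the given algorithm pays only for $\log^* M$.

\begin{proof}[Proof of Theorem~\ref{T:Forbid}]
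Since $\kappa>\Delta$, a forbidding instance is an instance of $(\deg+1)$-list coloring, and can be solved in $n$ rounds. So assume that $t(\Delta,n)\leq n$. Let $T=A\lceil t(\Delta,n)\rceil$, where $A$ is a positive integer to be chosen, and define $M$ by~\eqref{eq:parameters}.

We have $\Delta\leq n$, $\kappa\leq n^2$ and $T\leq An$. Hence $\log B=O(T\log n)$, and
\[
  \log\log M=(T+2)\log B=O(A^2n^3).
\]
It follows that $\log^* M\leq\log^* n+\log^* A+O(1)$. As $1\leq g(\Delta)\leq t(\Delta,n)$, we get
\[
  t(\Delta,M)+1\leq\bigl(\log^* A+O(1)\bigr)\,t(\Delta,n).
\]
The right side is at most $T$ once $A$ is a large enough absolute constant. The given algorithm for identifiers in $[M]$ then yields a rule of radius $T$, and Proposition~\ref{P:Simulation} applies.
\end{proof}

\section{Arbitrary Lists}\label{S:Lists}

With $C\Delta$ colors, Theorem~\ref{T:Forbid} lets a vertex exclude at most a $1/C$ fraction of the palette. This turns out to be enough for list coloring in general.

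In this section, $C\geq2$ is an integer and $\Delta,Q\geq2$. The assumption ``$C\Delta$ colors in time $t$'' is understood to cover smaller degrees too: for every $1\leq\Delta'\leq\Delta$, graphs of maximum degree at most $\Delta'$ can be colored with $C\Delta'$ colors in $t(\Delta',n)$ rounds.

\begin{theorem}[$C\Delta$ colors in time $t$]\label{T:Main}
The problem of $(\deg+1)$-list coloring with palette $Q$ can be solved in
\[
  O\bigl(C^3\log^2C\cdot\log\Delta\cdot\log Q\cdot t(\Delta,n)\bigr)
\]
rounds. The implied constant is absolute.
\end{theorem}

\noindent
If $C>n$, this bound exceeds the trivial one, so we assume that $C\leq n$. Put
\[
  \sigma=\lceil6C\ln(3eC)\rceil,\qquad r=\lfloor6C\ln Q\rfloor+1.
\]
We first treat lists that are $\sigma$ times as long as the maximum degree, and then remove this requirement.

\subsection{Long lists}

A long list may still be a tiny part of $[Q]$. We hash it onto almost all of a smaller palette. The next lemma is the usual probabilistic construction of dispersers~\cite{Sipser}. Hashing of palettes has been used in distributed coloring before, for example in~\cite{HNT}.

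\begin{lemma}\label{L:Hash}
Let $d\geq1$ and $\kappa=3Cd$. There are functions $h_1,\dots,h_r\colon[Q]\to[\kappa]$ such that every $L\subseteq[Q]$ of size $\sigma d$ satisfies $|[\kappa]\setminus h_j(L)|\leq d$ for some $j$.
\end{lemma}

\begin{proof}
Choose the functions uniformly and independently. For fixed $L$ and $j$, the probability that $h_j(L)$ misses at least $d$ values is at most
\[
  \binom{\kappa}{d}\Bigl(1-\frac d\kappa\Bigr)^{\sigma d}
  \leq(3eC)^d\,e^{-\sigma d/(3C)}\leq e^{-\sigma d/(6C)}.
\]
There are at most $Q^{\sigma d}$ sets $L$. The probability that all $r$ functions fail for one of them is thus at most $Q^{\sigma d}e^{-r\sigma d/(6C)}<1$.
\end{proof}

\begin{proposition}[$C\Delta$ colors in time $t$]\label{P:Long}
Let $1\leq d\leq\Delta/3$. A graph of maximum degree at most $d$, with lists $L_v\subseteq[Q]$ of size at least $\sigma d$, can be colored from its lists in $O(r\,t(\Delta,n))$ rounds.
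\end{proposition}

\begin{proof}
Let $\kappa=3Cd$, and note that $3d<\kappa\leq n^2$. Fix functions as in Lemma~\ref{L:Hash}. Each vertex $v$ shortens its list to size exactly $\sigma d$ and chooses an index $j(v)$ with $|[\kappa]\setminus h_{j(v)}(L_v)|\leq d$.

We proceed in phases $j=1,\dots,r$, coloring the vertices with $j(v)=j$ in phase $j$. For such a vertex, let $L'_v$ be $L_v$ without the colors that its neighbors took in earlier phases, and let
\[
  F_v=[\kappa]\setminus h_j(L'_v).
\]
At most $d$ colors have been removed from $L_v$, so $|F_v|\leq2d$. The vertices of this phase therefore form a forbidding instance with degree bound $3d$. Solve it by Theorem~\ref{T:Forbid}, using the algorithm that colors graphs of maximum degree $3d$ with $\kappa$ colors. This takes $O(t(\Delta,n))$ rounds.

Each vertex $v$ of the phase now holds a value in $h_j(L'_v)$, and takes a color in $L'_v$ that $h_j$ maps to this value. Two neighbors in the same phase hold different values, so they take different colors. Conflicts with earlier phases are excluded by the definition of $L'_v$.
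\end{proof}

\subsection{Short lists}

The last step is the degree-halving reduction used in~\cite{Barenboim,FHK,KuhnList}. We include the argument. It relies on the following theorem on defective colorings, whose case $d=0$ is Linial's.

\begin{theorem}[Kuhn~\cite{KuhnDefective}; see also~\cite{BEK}]\label{T:Defective}
Let $0\leq d\leq D$, with $D\geq1$. In $O(\log^* n)$ rounds, the vertices of a graph of maximum degree at most $D$ can be partitioned into $O\bigl(D^2/(d+1)^2\bigr)$ classes, each of which induces a subgraph of maximum degree at most $d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
We maintain a proper partial coloring from the lists. Call a color \emph{available} at an uncolored vertex if it lies in the vertex's list and is not used by a neighbor. Every uncolored vertex always has more available colors than uncolored neighbors.

Suppose that the uncolored vertices induce a subgraph of maximum degree at most $D$, where $1\leq D\leq\Delta$. Let $d=\lfloor D/(2\sigma)\rfloor$, so that $d\leq\Delta/3$. By Theorem~\ref{T:Defective}, we can partition the uncolored vertices into $O(\sigma^2)$ classes that induce subgraphs of maximum degree at most $d$.

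Process these classes one after another. When a class is processed, call its vertices \emph{active} if they still have more than $D/2$ uncolored neighbors. An active vertex has more than $D/2\geq\sigma d$ available colors. If $d\geq1$, Proposition~\ref{P:Long} colors all active vertices of the class from their available colors. If $d=0$, the class is independent, and each active vertex takes any available color.

Once every class has been processed, each uncolored vertex has at most $\lfloor D/2\rfloor$ uncolored neighbors. After $O(\log\Delta)$ repetitions, the uncolored vertices are pairwise nonadjacent, and each takes an available color. The total number of rounds is
\[
  O\bigl(\log\Delta\cdot(\log^* n+\sigma^2r\,t(\Delta,n))\bigr).
\]
Since $\sigma=O(C\log C)$ and $r=O(C\log Q)$, this is the stated bound.
\end{proof}

\section{Applications}\label{S:Applications}

All the statements below hold for each class $\G$ separately. In particular, they hold for general graphs and for forests.

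\subsection{The number of colors}

Taking $C$ constant in Theorem~\ref{T:Main} gives the result announced in the introduction.

\begin{corollary}[$O(\Delta)$ colors in time $t$]\label{C:Linear}
Both $(\Delta+1)$-coloring and $(\deg+1)$-list coloring with palette $\Delta^{O(1)}$ can be solved in $O(t(\Delta,n)\log^2\Delta)$ rounds.
\end{corollary}

\noindent
Conversely, $(\Delta+1)$-coloring is a special case of the list problem, and it is itself an $O(\Delta)$-coloring. So any two of the three problems have the same complexity up to a factor $O(\log^2\Delta)$.

For larger palettes it is convenient to compare exponents. The \emph{exponent} of a problem is the infimum of all $a\geq0$ such that the problem can be solved in $O(\Delta^a\log^* n)$ rounds. Let $\alpha$ be the exponent of $(\Delta+1)$-coloring, and let $\alpha(\varepsilon)$ be the exponent of coloring with $O(\Delta^{1+\varepsilon})$ colors.

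\begin{corollary}\label{C:Exponent}
For every $\varepsilon\geq0$,
\[
  \alpha(\varepsilon)\leq\alpha\leq\alpha(\varepsilon)+3\varepsilon.
\]
Moreover, $(\deg+1)$-list coloring has exponent $\alpha$ for every palette size $Q$ with $\Delta+1\leq Q\leq2^{\Delta^{o(1)}}$.
\end{corollary}

\begin{proof}
The first inequality is immediate. For the second, apply Theorem~\ref{T:Main} with $C=O(\Delta^\varepsilon)$ and $Q=\Delta+1$. For the last statement, apply it with $C=2$ to an algorithm for $(\Delta+1)$-coloring, and note that $\log Q=\Delta^{o(1)}$.
\end{proof}

\noindent
Thus $\alpha(\varepsilon)\to\alpha$ as $\varepsilon\to0$. Allowing $\Delta^{1+o(1)}$ colors cannot save a polynomial factor in the number of rounds.

\subsection{Lower bounds}

Read in the other direction, the reduction shows that lower bounds for ordinary coloring may be proved with the help of adversarial lists. This also bears on the question of how far below Linial's $O(\Delta^2)$ colors one can go in $O(\log^* n)$ rounds.

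\begin{corollary}\label{C:Lower}
Suppose that $(\deg+1)$-list coloring with palette $2^{\lceil\Delta^b\rceil}$ has exponent $a$, where $a>b>0$. Then
\[
  \alpha(\varepsilon)\geq a-b-3\varepsilon
\]
for every $\varepsilon\geq0$. In particular, $\alpha\geq a-b$, and no $O(\log^* n)$-round algorithm colors with $O(\Delta^{1+\varepsilon})$ colors when $\varepsilon<(a-b)/3$.
\end{corollary}

\begin{proof}
Theorem~\ref{T:Main}, with $C=O(\Delta^\varepsilon)$ and $\log Q=O(\Delta^b)$, gives $a\leq\alpha(\varepsilon)+3\varepsilon+b$.
\end{proof}

\noindent
We do not know whether there are $a$ and $b$ that satisfy the hypothesis of Corollary~\ref{C:Lower}. They exist precisely when $\alpha>0$. Indeed, if $\alpha>0$ then any $b$ with $0<b<\alpha$ will do, because the list problem includes $(\Delta+1)$-coloring for all large $\Delta$.

\end{document}
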